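\documentclass[12pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,natbib,parskip,tikz}

\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{remark}{Remark}
\newcommand{\E}{\mathbb{E}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\hm}{\widehat{\mu}}

\begin{document}

\title{Algorithm Transparency with General Frictions:\\ Good News vs.\ Bad News}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{quotation}
\noindent{\small\sc Abstract.} A platform commits to an algorithm that decides which of two products a consumer sees first, and the consumer draws inferences from what she sees. Boleslavsky, Jungbauer and Shadmehr (2026) solve this problem for two search costs and a truth-or-noise signal, under three parameter restrictions. I characterize the solution for every distribution of search costs and every signal. On each interval of priors where transparency is valuable, prominence conveys bad news below a cutoff and good news above it. The two regimes can alternate arbitrarily often, and I give a sharp bound on how often. I then find necessary and sufficient conditions on the signal for good news always to help consumers and for bad news never to help those who cannot search. Truth-or-noise signals satisfy these conditions. A symmetric binary signal satisfies them if and only if its accuracy is at most $(\sqrt5-1)/2$. Above this level, good news can hurt every consumer and bad news can be a Pareto improvement.
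\end{quotation}

\newpage

\textit{\ldots a wealth of information creates a poverty of attention\ldots}
\begin{flushright}---\citet{Simon}\end{flushright}

\section{Introduction}

European law requires online platforms to explain how they order what their users see \citep[Article 27]{DSA}. A consumer who understands the ordering can learn from it, and a platform that anticipates this will choose a different ordering. Whether the requirement helps consumers depends on that response.

\citet{BJS}, henceforth BJS, give a sharp answer in a model with two products. The platform wants to sell product $A$ rather than $B$, and it commits to a rule that makes one of them prominent as a function of the consumer's match. Their main result (Propositions 2 and 3 in their paper) has two parts. First, there are three regimes. At low priors the platform uses \emph{negative sorting}, under which prominence is bad news about the displayed product. At moderate priors it uses \emph{positive sorting}, under which prominence is good news. At high priors it always displays $A$. Second, positive sorting helps all consumers, whereas negative sorting hurts those who cannot search. The result assumes that the search cost takes two values, one of them prohibitive, that inspecting $A$ reveals either everything or nothing, and that three parameter restrictions hold.

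This paper removes these assumptions and determines which conclusions remain true. Search costs have an arbitrary distribution, and inspection produces an arbitrary signal.

Proposition \ref{prop:structure} shows that a local form of the first conclusion always holds. The priors at which the platform gains from transparency form disjoint open intervals. Within each, the platform uses one negative sorting algorithm up to a cutoff and one positive sorting algorithm beyond it. The belief induced by displaying $A$ is the left endpoint of the interval in the first case and the right endpoint in the second. The global form of the conclusion is false, because there can be many intervals. Proposition \ref{prop:modes} bounds the number of times each regime occurs and shows that the bound is attained. With a truth-or-noise signal, the bound is the number of modes of the cost distribution below the value of $B$.

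The welfare conclusion depends on the signal. Propositions \ref{prop:reveal} and \ref{prop:welfare} identify exactly the signals for which it holds at all cost distributions, values of $B$ and priors. The conditions are those of a monopolist whose demand curve is the distribution of the signal's likelihood ratio in the bad state: the monopoly price must be at most one, and the elasticity of demand must be increasing below that price. Truth-or-noise signals qualify at every precision. Gaussian and binary signals qualify only if they are noisy enough. With a moderately accurate binary signal, both halves of the conclusion can be reversed (Propositions \ref{prop:welfare} and \ref{prop:binary}).

Section \ref{sec:ext} returns to the truth-or-noise signal and shows that the welfare conclusion also holds for an arbitrary distribution of match values.

\textbf{Related Literature.} The model, the terms positive and negative sorting, and the welfare question are due to BJS. They build on work in which prominence constrains the order of search \citep{AVZ,HJ} and work in which position signals relevance \citep{AE,JJPW}.

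The geometric method comes from \citet{KG} and, for payoff-relevant signals, from \citet{BS}, who show that a committed sender's value is the upper boundary of the join of his interim payoff graphs. Proposition \ref{prop:structure} describes that boundary when there are two states and two actions, and one graph lies above the other. \citet{SBRS} find a special case of the pattern in a money-burning game with convex payoffs, where the meaning of the costly action reverses as the prior rises.

A third strand studies persuasion of a privately informed receiver. \citet{K18} treats it by linear programming, and \citet{GS} connect it to monopoly screening. \citet{KMZ} show that an S-shaped payoff is necessary and sufficient for upper censorship to be optimal at all priors. Closest to Proposition \ref{prop:reveal}(i), \citet{GM} show that a single-peaked ``virtual density'' of receivers makes one message reveal the bad state, and they derive single-peakedness from log-concavity. I borrow the use of S-shapes from these papers. In them, messages have no direct effect on payoffs, so the question of which product should carry the good news does not arise.

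\section{Model}

\paragraph{Market.} Product $B$ is worth $\theta\in(0,1)$ to the consumer. Product $A$ is worth $\omega\in\{0,1\}$, and the prior is $\mu_1=\Pr(\omega=1)\in(0,1)$. The consumer buys one product and maximizes its value net of search cost. The platform maximizes the probability that she buys $A$.

\paragraph{Learning.} On encountering $A$, the consumer privately observes a signal $R$ with distribution $P_\omega$ on an arbitrary measurable space. Its likelihood ratio is $L=dP_1/dP_0\in[0,\infty]$. I exclude only perfect revelation, by assuming $P_0(L>0)>0$. A \emph{truth-or-noise} signal reveals $\omega$ with probability $r\in(0,1)$ and is otherwise uninformative.

\paragraph{Timing and Transparency.} The platform first chooses an algorithm $(\pi_0,\pi_1)$, where $\pi_\omega$ is the probability of displaying $A$ in state $\omega$. The consumer observes this choice under transparency but not under opacity. She then encounters the displayed, or \emph{prominent}, product. She can buy it, or pay her search cost to encounter the other product and then buy either one. When indifferent, she chooses in favor of $A$.

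\paragraph{Search Cost.} The cost $C\ge0$ is private, is independent of $(\omega,R)$, and has an arbitrary distribution function $F$. A consumer whose cost exceeds $\max\{\theta,1-\theta\}$ never searches and is called a \emph{captive}. Let $h\geq0$ be the probability of a captive. A \emph{market} is a triple $(\theta,F,\mu_1)$.

\paragraph{Discussion.} BJS study the case in which the signal is truth-or-noise, $h\in(0,1)$, and all non-captives have the same cost $c>0$. Writing $f=h/(1-h)$, they further require $c<\min\{\theta,1-\theta\}$, $f<1-r$ and $r\theta(1-\theta)<c$. None of this is assumed below unless stated.

\section{Preliminaries}\label{sec:prelim}

\subsection{Search and prominence}

Let $\mu$ be the consumer's belief after she sees which product is prominent, and let $q$ be her belief after she also sees $R$. Define
\[
\rho_t(\mu)=\Pr\nolimits_\mu(q\ge t),\qquad g(\mu)=\E_\mu[(q-\theta)^+].
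\]
If $A$ is prominent, she sees $R$ for free and buys $A$ if and only if $q\ge\theta-C$. If $B$ is prominent, she continues if and only if $C\le g(\mu)$, and she then buys $A$ if and only if $q\ge\theta$. The probabilities of selling $A$ in the two cases are therefore
\begin{equation}\label{eq:v}
v_A(\mu)=\E[\rho_{\theta-C}(\mu)],\qquad v_B(\mu)=F(g(\mu))\,\rho_\theta(\mu).
\end{equation}

\begin{lemma}[\textbf{Profit}]\label{lem:profit}
The functions $\rho_t$, $v_A$ and $v_B$ are upper semicontinuous, and $g$ is continuous and nondecreasing. Moreover, $v_B(0)=0$, $v_B\le\rho_\theta\le v_A$, and $v_A-v_B\ge h$.
\end{lemma}

\subsection{Belief-based approach}

An algorithm displays product $i$ with some probability $\tau_i$ and induces a posterior $\mu_i$ when it does. The feasible combinations are those with $\tau_A+\tau_B=1$ and $\tau_A\mu_A+\tau_B\mu_B=\mu_1$ \citep{KG}. I write pairs of posteriors in the order $(\mu_A,\mu_B)$.

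An algorithm is \emph{negative sorting} if $\mu_A<\mu_1<\mu_B$, and \emph{positive sorting} if $\mu_B<\mu_1<\mu_A$, with both products displayed. Any other algorithm is uninformative. The \emph{$A$-always} algorithm has $\tau_A=1$. By Lemma \ref{lem:profit}, it is the most profitable uninformative algorithm.

\section{Equilibrium Algorithms}\label{sec:eq}

\subsection{Opacity}

Under opacity, $A$-always is an equilibrium in every market. To support it, let the consumer keep her prior if $B$ is unexpectedly displayed. She would then buy $A$ only if $q\ge\theta$, in which case she also buys $A$ when it is prominent. A deviation therefore cannot help the platform in either state.

Following BJS, I take this equilibrium as the \emph{benchmark} for welfare comparisons. It is the outcome when the display is not personalized. Under their assumptions it is also the platform's preferred opaque equilibrium, but this is not true in general.\footnote{Let $\theta=1/4$ and $\mu_1<1/4$, and let the signal be truth-or-noise, with conclusive realizations believed even when unexpected. Let $C=1/2$ with probability $e\in[1-r,1)$ and $C=0$ otherwise. Suppose the consumer expects $A$ to be displayed exactly when $\omega=0$. In state 0, displaying $A$ sells it with probability $e$ and displaying $B$ sells it with probability $1-r$. In state 1, displaying $B$ sells $A$ for sure. So this is an equilibrium. It earns $e+(1-e)\mu_1$, while the benchmark earns $e+(1-e)r\mu_1$.}

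\subsection{Transparency}

\paragraph{Transparent Profit.} Under transparency, an \emph{equilibrium algorithm} is one that maximizes $\tau_Av_A(\mu_A)+\tau_Bv_B(\mu_B)$. One exists, because the objective is upper semicontinuous on a compact set. Let $v^*(\mu)$ be the maximum at prior $\mu\in[0,1]$, and let
\[
T=\{\mu: v^*(\mu)>v_A(\mu)\}\subset(0,1)
\]
be the set of priors at which transparency is valuable to the platform. Outside $T$, $A$-always is an equilibrium algorithm. Inside $T$, every equilibrium algorithm is positive or negative sorting.

\paragraph{Transparent Algorithm Design.} The \emph{line} of an informative algorithm is the affine function $\ell$ with $\ell(\mu_A)=v_A(\mu_A)$ and $\ell(\mu_B)=v_B(\mu_B)$. The algorithm earns $\ell(\mu_1)$. The value $v^*$ need not be concave, so $\ell$ need not lie above it everywhere. It does so on one side of the prior.

\begin{lemma}[\textbf{Supporting Line}]\label{lem:line}
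Let $\ell$ be the line of an equilibrium algorithm at $\mu_1\in T$. Let $J=[0,\mu_1]$ if the algorithm is negative sorting, and $J=[\mu_1,1]$ if it is positive sorting. Then $v_B\le\ell$ on $[0,1]$, and $v_A\le v^*\le\ell$ on $J$. Moreover, $v^*=\ell$ at all priors between $\mu_A$ and $\mu_1$, including both ends.
\end{lemma}

Thus an optimal pair of posteriors stays optimal as the prior moves toward $\mu_A$. Along the way $B$ is displayed less and less often, and at $\mu_A$ the algorithm becomes $A$-always. Negative sorting is therefore anchored at a prior to its left where transparency has no value, and positive sorting at such a prior to its right. This gives the first main result.

\begin{proposition}[\textbf{Equilibrium Under Transparency}]\label{prop:structure}
For every signal, every $\theta$ and every $F$, the set $T$ is open. For each maximal interval $(\alpha,\beta)$ of $T$, there are a cutoff $\hm\in[\alpha,\beta]$ and beliefs $\mu_B^+\le\hm\le\mu_B^-$ such that:
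\begin{itemize}
\item[(i)] at every prior in $(\alpha,\hm)$, negative sorting with posteriors $(\alpha,\mu_B^-)$ is an equilibrium algorithm;
\item[(ii)] at every prior in $(\hm,\beta)$, positive sorting with posteriors $(\beta,\mu_B^+)$ is an equilibrium algorithm;
\item[(iii)] if $h>0$, every equilibrium algorithm is negative sorting on $(\alpha,\hm)$ and positive sorting on $(\hm,\beta)$.
\end{itemize}
\end{proposition}

When they are nonempty, I call $(\alpha,\hm)$ a \emph{negative range} and $(\hm,\beta)$ a \emph{positive range}. By Lemma \ref{lem:line}, the beliefs $\mu_B^-$ and $\mu_B^+$ are found by drawing tangents to the graph of $v_B$, rightward from $(\alpha,v_A(\alpha))$ and leftward from $(\beta,v_A(\beta))$. Figure \ref{fig} shows an example with two intervals.

\begin{figure}[t]
\centering
\begin{tikzpicture}[x=11cm,y=5cm,font=\footnotesize]
\draw[->] (0,0)--(1.04,0) node[right]{$\mu$};
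\draw[->] (0,0)--(0,1.1);
\draw[blue,thick] (0,.15)--(.15,.15) (.15,.65)--(.45,.65) (.45,1)--(1,1);
\draw[red,thick] (0,0)--(.55,0) (.55,.35)--(.85,.35) (.85,.85)--(1,.85);
\draw[dashed] (0,.15)--(.85,.85) (.15,.65)--(.85,.85) (0,0)--(.15,.65) (0,0)--(.45,1);
\draw[violet,very thick] (0,.15)--(.0427,.1852)--(.15,.65)--(.3135,.6967)--(.45,1);
\draw[dotted] (.15,0)--(.15,.65) (.45,0)--(.45,1) (.85,0)--(.85,.85);
\node[below] at (.15,0){$0.15$};\node[below] at (.45,0){$0.45$};\node[below] at (.85,0){$0.85$};
\node[above] at (.93,1){$v_A$};\node[below] at (.93,.85){$v_B$};\node[above] at (.24,.69){$v^*$};
\end{tikzpicture}
\caption{\label{fig}\textit{Proposition \ref{prop:structure}.} The signal is uninformative and $\theta=0.5$. The cost is $0.05$, $0.35$ or prohibitive, with probabilities $0.35$, $0.5$ and $0.15$. Here $T=(0,0.15)\cup(0.15,0.45)$. In each interval, the flat part of $v^*$ is negative sorting and the steep part is positive sorting.}
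\end{figure}

\begin{remark}[\textbf{Other Games}]
The proof uses only that $v_A$ and $v_B$ are bounded and upper semicontinuous with $v_A\ge v_B$, and for part (iii) that $v_A>v_B$. The proposition therefore applies to any two-state, two-action signaling game with commitment whose interim payoffs have these properties.
\end{remark}

\paragraph{Search Friction.} The number of ranges is limited by the shape of $v_A$. Say that $v_A$ has \emph{at most $n$ modes} if there are points $0=b_0\le a_1\le b_1\le\dots\le a_n\le b_n=1$ such that $v_A$ is convex on each $(b_{j-1},a_j)$ and concave on each $[a_j,b_j]$. With a truth-or-noise signal,
\[
v_A(\mu)=r\mu+r(1-\mu)\Pr(C\ge\theta)+(1-r)\Pr(C\ge\theta-\mu).
\]
So in this case $v_A$ has at most $n$ modes if the part of $F$ on $[0,\theta)$ consists of $n$ atoms, or has a piecewise monotone density with $n$ peaks.

\begin{proposition}[\textbf{Number of Regimes}]\label{prop:modes}
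Suppose $v_A$ has at most $n$ modes.
\begin{itemize}
\item[(i)] There are at most $n$ negative ranges and at most $n$ positive ranges.
\item[(ii)] If $n=1$, any negative range has $\alpha=0$. As the prior rises, the regimes occur in the order negative sorting, $A$-always, positive sorting, $A$-always, where some may be absent.
\item[(iii)] For every $n$ and every truth-or-noise signal, both bounds in (i) are attained by some $\theta$ and some $F$ consisting of captives and $n$ atoms in $(0,\theta)$.
\end{itemize}
\end{proposition}

The following corollary recovers Proposition 2 of BJS and shows what their parameter restrictions do.

\begin{corollary}[\textbf{Two Search Costs}]\label{cor:two}
Let the signal be truth-or-noise, let $h\in(0,1)$, and let all non-captives have cost $c\in(0,\theta)$. Define
\[
\theta_A=\theta-c,\qquad \bar\theta=\max\Big\{\theta,\frac{\theta(1-r)+c}{1-r\theta}\Big\},\qquad s=\frac{f+1-r}{\theta_A}.
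\]
If $f<1-r$ and $c\le1-\theta$, then $T=(0,\theta_A)$. The platform induces $(0,\bar\theta)$ below the cutoff $\hm=f/[s-(1-r-f)/\bar\theta]$ and $(\theta_A,0)$ above it. Otherwise $T=(f/s,\theta_A)$, and the platform induces $(\theta_A,0)$ throughout $T$.
\end{corollary}

\section{Transparency and Welfare}\label{sec:welfare}

Welfare turns on what the display of $B$ means. If $\mu_B=0$, then $B$ is displayed only to consumers for whom it is better, and they are spared a search or a bad purchase. If $\mu_B>\theta$, then $B$ is displayed to consumers who would rather have $A$, and captives among them lose. In BJS, positive sorting is of the first kind and negative sorting is of the second. This section determines when that is so.

\paragraph{Signals as Demand Curves.} Define
\[
D(k)=P_0(L\ge k),\qquad k\geq 0,
\]
and let $k^*>0$ be the smallest maximizer of $kD(k)$, which exists by Lemma \ref{lem:psi} in the Appendix. To interpret these objects, suppose the platform pools mismatched consumers with a unit mass of well-matched ones. The more it pools, the higher the likelihood ratio $k$ that a consumer must see before she prefers $A$, and the pooled mass is proportional to $k$. A fraction $D(k)$ of the mismatched consumers see enough. So $kD(k)$ measures mistaken sales, and $k^*$ is the monopoly price for demand $D$.

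Consider two conditions on the signal:
\begin{itemize}
\item[(H)] the function $z\mapsto\log D(e^z)$ is concave on $(-\infty,\log k^*]$;
\item[(M)] $k^*\le1$.
\end{itemize}
Condition (H) says that $\log L$ has a nondecreasing hazard rate in state 0, up to the monopoly price. Condition (M) says that mistaken sales are maximized at a belief where the consumer weakly prefers $A$ before she inspects it.

Fix the signal. I say that a property of positive (negative) sorting holds \emph{in every market} if it holds for all $\theta$, all $F$, all $\mu_1\in T$, and all equilibrium algorithms that are positive (negative) sorting.

\begin{proposition}[\textbf{What Prominence Reveals}]\label{prop:reveal}
Fix any signal.
\begin{itemize}
\item[(i)] Positive sorting has $\mu_B=0$ in every market if and only if (H) holds.
\item[(ii)] Negative sorting has $\mu_B\ge\theta$ in every market if and only if (M) holds.
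\end{itemize}
\end{proposition}

The conditions do not involve $F$. The reason is that a search cost only lowers the threshold at which a consumer accepts a prominent $A$, so $v_A$ is a mixture of frictionless profit functions $\rho_t$ with $t\le\theta$. Under (H), all of these are concave on the beliefs at which the platform might want to keep selling to the group that sees $B$. Splitting beliefs within that region is then unprofitable. If (H) fails, such a split is profitable for some $\theta$ when search is free. Adding a few captives makes the platform display $A$ to the larger of the two groups, and the prior can be chosen so that this group is the more optimistic one.

\begin{proposition}[\textbf{Transparency and Welfare}]\label{prop:welfare}
Fix any signal, and consider the following comparisons with the benchmark.
\begin{itemize}
\item[(W$^+$)] In every market, positive sorting makes every consumer with a positive search cost strictly better off.
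\item[(W$^-$)] In every market, negative sorting makes captives weakly worse off.
\end{itemize}
Both statements are true if and only if (H) and (M) hold. Separately, (H) implies (W$^+$), and (M) is equivalent to (W$^-$). If (M) fails, there is a market in which every equilibrium algorithm is negative sorting, the platform and the captives strictly gain, and no consumer loses.
\end{proposition}

A captive's gain from any algorithm is $\tau_B(\theta-\mu_B)$. Her loss under (M) is therefore strict unless $\mu_B=\theta$. In Corollary \ref{cor:two}, this exception arises exactly when $c\le r\theta(1-\theta)$, the case that BJS exclude.

\begin{corollary}[\textbf{Three Signals}]\label{cor:signals}\leavevmode
\begin{itemize}
\item[(i)] Every truth-or-noise signal satisfies (H) and (M).
\item[(ii)] The Gaussian signal $R\sim N(d\omega,1)$, $d>0$, satisfies (H). It satisfies (M) if and only if $d\le\bar d\approx1.22$, where $\bar d$ solves $d\,[1-\Phi(d/2)]=\Phi'(d/2)$.
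\item[(iii)] The binary signal with $\Pr(R=\omega\mid\omega)=p\in(1/2,1)$ satisfies both conditions if $p\le(\sqrt5-1)/2$, and neither condition otherwise.
\end{itemize}
\end{corollary}

\paragraph{The Wrong Kind of Good News.} For the binary signal, the failure of (W$^+$) is as severe as it could be.

\begin{proposition}[\textbf{Harmful Positive Sorting}]\label{prop:binary}
Let the signal be binary with accuracy $p\in((\sqrt5-1)/2,1)$. There is a market in which all consumers have the same cost $c>0$, the unique equilibrium algorithm is positive sorting, and consumers are strictly worse off than in the benchmark.
\end{proposition}

In this market, a prominent $A$ is just good enough news for the consumer to ignore a bad review. A prominent $B$ leaves her just hopeful enough to pay to look at $A$. The information is worth nothing to her, and she now sometimes pays to reach a product that the benchmark would have shown her for free.

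\section{Extension: More Match Values}\label{sec:ext}

Now let $\omega$ have an arbitrary distribution $G$ on $[0,1]$, with mean $\bar m$. The signal is truth-or-noise and $F$ is arbitrary. An algorithm is a measurable function $\pi(\omega)\in[0,1]$. Let $m_i$ be the mean of $\omega$ given that $i$ is prominent.

\begin{proposition}[\textbf{General Match Values}]\label{prop:many}
An equilibrium algorithm exists. If it earns strictly more than $A$-always, then $\bar m<\theta$ and exactly one of the following holds.
\begin{itemize}
\item[(i)] Prominence is good news, $m_B<\bar m<m_A$, and almost surely $B$ is displayed only when $\omega<\theta$. Every consumer with a positive search cost is strictly better off than under $A$-always. A rule that displays $A$ above a cutoff in $\omega$, possibly randomizing at the cutoff, is also optimal.
\item[(ii)] Prominence is bad news, with $m_A<\bar m<\theta\le m_B$. Captives are weakly worse off than under $A$-always, and strictly so if $m_B>\theta$.
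\end{itemize}
\end{proposition}

\section{Discussion}

\paragraph{Transparent Product Display.} The local switch from bad news to good news needs no assumption beyond the steering advantage of prominence. The global order of regimes needs more. When search costs are multimodal, a slightly more promising product can move the platform from positive sorting back to negative sorting.

\paragraph{Welfare Impact.} The results of BJS suggest a simple test for a regulator: check whether prominent products tend to be good matches. Propositions \ref{prop:welfare} and \ref{prop:many} show that this test requires no knowledge of search costs, nor of match values when the signal is truth-or-noise. It does require knowledge of how consumers learn on the platform. With a binary review that is correct 62 percent of the time, the test can mislead in both directions.

\paragraph{Scope.} I treat general signals with two match values, and general match values with a truth-or-noise signal. I have no characterization when both are general. All welfare comparisons are with the $A$-always benchmark, and I do not study the recommendation algorithms or endogenous commissions that BJS also consider.

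\section*{Appendix}

\subsection*{Proofs for Section \ref{sec:prelim} (Preliminaries)}

\begin{proof}[Proof of Lemma \ref{lem:profit}]
Let $p_\omega$ be the density of $P_\omega$ with respect to $\nu=P_0+P_1$. Then
\begin{align*}
\rho_t(\mu)&=\int[\mu p_1+(1-\mu)p_0]\,\one\{\mu p_1(1-t)\ge(1-\mu)p_0t\}\,d\nu,\\
g(\mu)&=\int[\mu p_1(1-\theta)-(1-\mu)p_0\theta]^+\,d\nu.
\end{align*}
The first integrand is upper semicontinuous in $\mu$ and bounded by $p_0+p_1$. By the reverse Fatou lemma, $\rho_t$ and $v_A$ are upper semicontinuous. The function $g$ is continuous, convex and nonnegative with $g(0)=0$, so it is nondecreasing. Since $F$ is nondecreasing and right-continuous, $v_B$ is a product of nonnegative upper semicontinuous functions, and so is upper semicontinuous.

The remaining claims follow from $\rho_\theta(0)=0$, from $\rho_{\theta-c}\ge\rho_\theta$ for every $c\geq0$, and from the fact that a captive buys the prominent product.
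\end{proof}

\subsection*{Proofs for Section \ref{sec:eq} (Equilibrium Algorithms)}

\begin{proof}[Proof of Lemma \ref{lem:line}]
Suppose $\mu_A<\mu_1<\mu_B$. The other case follows by reflecting beliefs around $1/2$.

If $v_A(x)>\ell(x)$ for some $x\le\mu_1$, then $(x,\mu_B)$ earns more than $\ell(\mu_1)$. If $v_B(y)>\ell(y)$ for some $y>\mu_1$, then so does $(\mu_A,y)$. Hence $v_A\le\ell$ on $[0,\mu_1]$ and $v_B\le\ell$ on $(\mu_1,1]$. Since $v_B\le v_A$, we have $v_B\le\ell$ everywhere.

Now take a prior $\mu\le\mu_1$ and any algorithm at that prior, with posteriors $(x,y)$. If $A$ is never displayed or $x\le\mu_1$, the bounds just proved show that it earns at most $\ell(\mu)$. Otherwise $y<\mu\le\mu_1<x$. The same posteriors are then feasible at $\mu_1$, so their line is weakly below $\ell$ at $\mu_1$. It is also weakly below $\ell$ at $y$, and hence at $\mu$. Thus $v^*\le\ell$ on $[0,\mu_1]$. On $[\mu_A,\mu_1]$, the pair $(\mu_A,\mu_B)$ attains this bound.
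\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:structure}]
\textit{Step 1: $T$ is open.} Let $\mu_1\in T$, and let $\ell$ be the line of an equilibrium algorithm. Its posteriors are feasible at all nearby priors. Since $v_A$ is upper semicontinuous, $\ell>v_A$ at all nearby priors.

\textit{Step 2: anchoring.} Fix a maximal interval $(\alpha,\beta)$, so that $\alpha,\beta\notin T$. Suppose negative sorting with posteriors $(\mu_A,\mu_B)$ and line $\ell$ is optimal at $\mu_1\in(\alpha,\beta)$. By Lemma \ref{lem:line}, $v^*(\mu_A)=\ell(\mu_A)=v_A(\mu_A)$. So $\mu_A\notin T$, and therefore $\mu_A\le\alpha$. The same lemma gives $v^*=\ell$ on $[\alpha,\mu_1]$, so $\ell(\alpha)=v^*(\alpha)=v_A(\alpha)$. Hence $(\alpha,\mu_B)$ has line $\ell$ and is optimal at every prior in $(\alpha,\mu_1]$. Symmetrically, if positive sorting is optimal at $\mu_1$, then $(\beta,\mu_B)$ is optimal at every prior in $[\mu_1,\beta)$.

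\textit{Step 3: the cutoff.} Let $N$ and $P$ be the sets of priors in $(\alpha,\beta)$ at which some negative, respectively positive, sorting algorithm is optimal. They cover $(\alpha,\beta)$. By Step 2, $N$ is an initial segment and $P$ is a final segment. Set $\hm=\sup N$, with $\hm=\alpha$ if $N$ is empty.

Suppose $N$ is nonempty. All optimal negative sorting lines at priors in $N$ agree with $v^*$ just to the right of $\alpha$. They are therefore a single line $\ell^-$. The set on which $v_B=\ell^-$ is closed, because $v_B\le\ell^-$ and $v_B$ is upper semicontinuous. Its largest element $\mu_B^-$ exceeds every prior in $N$, so $(\alpha,\mu_B^-)$ is optimal throughout $N$. This proves (i). The symmetric argument gives a line $\ell^+$ and proves (ii). If a range is empty, the corresponding belief plays no role and can be set equal to $\hm$.

\textit{Step 4: no overlap.} Suppose $N\cap P$ contains priors $\mu<\mu'$. Then $\ell^-=v^*=\ell^+$ on $[\mu,\mu']$, so the two lines coincide. By Lemma \ref{lem:line}, this line is weakly above $v_A$ on $[0,\mu']\cup[\mu,1]=[0,1]$. Hence $v_A(\mu_B^-)\le v_B(\mu_B^-)$, which is impossible if $h>0$. So when $h>0$ we have $N\cap P\subset\{\hm\}$, which proves (iii).
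\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:modes}]
\textit{Parts (i) and (ii).} Let $(\alpha,\hm)$ be a negative range with line $\ell$. The function $v_A-\ell$ is nonpositive on $[0,\hm)$, zero at $\alpha$, and negative on $(\alpha,\hm)$. A convex function with an interior local maximum is locally constant, so $\alpha$ lies in no interval $(b_{j-1},a_j)$. Thus $\alpha$ lies in one of the sets $\{0\},[a_1,b_1],\dots,[a_n,b_n]$.

Next, I claim that $v_A$ is not concave on $[\alpha,\alpha']$ for any $\alpha'>\alpha$ outside $T$. If it were, then $v_A<\ell$ on $(\alpha,\alpha']$. Since $v_A(\mu_B^-)\ge v_B(\mu_B^-)=\ell(\mu_B^-)$, this would force $\mu_B^->\alpha'$. The pair $(\alpha,\mu_B^-)$ would then beat $A$-always at $\alpha'$, a contradiction.

By the claim, two negative ranges cannot start in the same set. Taking $\alpha'=1$, none starts in $[a_n,b_n]$. So there are at most $n$ negative ranges, and if $n=1$ the only possible starting point is $0$.

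Symmetrically, the right endpoint of a positive range lies in no interval $(b_{j-1},a_j)$. It is positive, so it lies in some $[a_j,b_j]$. The mirror image of the claim shows that each of these sets contains at most one such endpoint. The order in (ii) follows.

\textit{Part (iii).} Let $\theta=1/2$ and $\beta_j=\theta j^2/(n+1)^2$ for $j=0,\dots,n$. Choose $h>0$ with $h/(1-h)<(1-r)/n$. Give probability $(1-h)/n$ to each cost $\theta-\beta_j$, $j\ge1$. Then $v_A$ equals
\[
\lambda_j(\mu)=h+(1-h)[r\mu+(1-r)j/n]
\]
on $[\beta_j,\beta_{j+1})$ for $j<n$, and equals $\lambda_n$ on $[\beta_n,1]$. For $j<n$, the choice of $h$ gives $v_B(1)=1-h>\lambda_j(1)$. So the pair $(\beta_j,1)$ beats $A$-always on $(\beta_j,\beta_{j+1})$.

Let $\bar v$ interpolate $v_A$ linearly at $\beta_0,\dots,\beta_n,1$. The jumps of $v_A$ are equal and the gaps $\beta_{j+1}-\beta_j$ increase, so $\bar v$ is concave. Also $\bar v\ge v_A>v_B$, so $v^*\le\bar v$. The maximal intervals of $T$ are therefore exactly the $n$ intervals $(\beta_j,\beta_{j+1})$.

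Suppose one of them lacks a negative or a positive range. Then $v^*$ coincides on it with the line $\ell$ of a single algorithm. Letting $\mu\downarrow\beta_j$ in $v_A\le v^*\le\bar v$ gives $\ell(\beta_j)=\bar v(\beta_j)$. The pair $(\beta_{j+1},0)$ shows that $v^*(\mu)\ge\mu\,v_A(\beta_{j+1})/\beta_{j+1}$. Letting $\mu\uparrow\beta_{j+1}$ gives $\ell(\beta_{j+1})=\bar v(\beta_{j+1})$. Thus $\ell$ extends a segment of the concave function $\bar v$, and $\ell\ge\bar v>v_B$ everywhere. This contradicts $\ell(\mu_B)=v_B(\mu_B)$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:two}]
Divide both profit functions by $1-h$ and subtract $r\mu$. This does not change the ranking of algorithms. Then $v_A$ becomes $f+(1-r)\one\{\mu\ge\theta_A\}$. The function $v_B$ becomes $1-r$ for $\mu\ge\bar\theta$, is nonpositive for $\mu<\bar\theta$, and is zero at $0$. Note that $\bar\theta\le1$ if and only if $c\le1-\theta$.

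If $\mu_1\ge\theta_A$, then $A$-always attains the maximum of both functions. If $\mu_1<\theta_A$, it earns $f$, and there are only two ways to earn more. One has $\mu_A\ge\theta_A$. Its best version is $(\theta_A,0)$, which earns $s\mu_1$. The other has $\mu_B\ge\bar\theta$ and requires $f<1-r$. Its best version is $(0,\bar\theta)$, which earns $f+(1-r-f)\mu_1/\bar\theta$. Comparing the three values gives the result.
\end{proof}

\subsection*{Proofs for Section \ref{sec:welfare} (Transparency and Welfare)}

For $t\in[0,1)$ and $k\ge0$, define
\[
S(k)=\int_k^\infty D(u)\,du,\qquad \Psi_t(k)=kD(k)+tS(k).
\]
Note that $S(0)=\int L\,dP_0\le1$. For $t\in(0,1)$ and $\mu\in(0,1]$, the event $q\ge t$ is the event that $L$ is at least
\[
k(t,\mu)=\frac{t(1-\mu)}{(1-t)\mu}.
\]
Let $r_\infty=P_1(L=\infty)$. We have $P_1(L\ge k)=r_\infty+kD(k)+S(k)$. Substituting this and $1-\mu=\mu\,k(t,\mu)(1-t)/t$ into $\rho_t(\mu)=\mu P_1(L\ge k)+(1-\mu)D(k)$ gives
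\begin{equation}\label{eq:psi}
\rho_t(\mu)=\mu\Big[r_\infty+\frac{\Psi_t(k(t,\mu))}{t}\Big].
\end{equation}
Replacing $\Psi_t$ in \eqref{eq:psi} by an affine function with slope $\lambda'$ produces an affine function of $\mu$ whose value at $0$ is $\lambda'/(1-t)$. Thus a nondecreasing affine majorant of $\Psi_t$ yields an affine majorant of $\rho_t$ on $[0,1]$, and the contact points on $(0,1]$ correspond.

\begin{lemma}[\textbf{Monopoly Problem}]\label{lem:psi}
Each $\Psi_t$ has a smallest maximizer $k_t>0$, and $k_0=k^*$.
\begin{itemize}
\item[(a)] $k_t$ is nonincreasing in $t$, and $k_t\to k^*$ as $t\downarrow0$. If $t>0$ and $k>k^*$, then $\Psi_t(k)<\Psi_t(k^*)$.
\item[(b)] (H) holds if and only if $\Psi_t$ is concave on $[0,k_t]$ for every $t\in(0,1)$. Under (H), the maximizers of $\Psi_t$ form an interval for each such $t$.
\end{itemize}
\end{lemma}

\begin{proof}
The function $D$ is nonincreasing and left-continuous, so $\Psi_t$ is upper semicontinuous. It vanishes at infinity because $L$ is $P_0$-integrable. For small $k>0$, we have $\Psi_t(k)-\Psi_t(0)\ge k[D(k)-tD(0+)]>0$. So $k_t$ exists and is positive.

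\textit{Part (a).} If $t>t'$, then $\Psi_t-\Psi_{t'}$ is nonincreasing, so $k_t\le k_{t'}$. By upper semicontinuity, the limit of $k_t$ as $t\downarrow0$ maximizes $\Psi_0$. It is at most $k^*$, so it equals $k^*$. Now let $k>k^*$. Then $kD(k)\le k^*D(k^*)$ and $S(k)\le S(k^*)$. The first inequality is strict if $D(k)=0$, and the second is strict if $D(k)>0$.

\textit{Part (b).} Either side of the equivalence implies that $D$ is locally Lipschitz on $(0,k^*)$ and has a right derivative $D'$ everywhere on it. Under (H) this follows from concavity of $\log D(e^z)$. Under concavity of the $\Psi_t$, it follows from $kD=\Psi_t-tS$ and $k_t\to k^*$: this identity first shows that $D$ is locally Lipschitz, so that $S$ is differentiable, and then that $D'$ exists. Put $\eta(k)=-kD'(k)/D(k)\ge0$. Since $D$ is left-continuous at $k^*$, (H) holds if and only if $\eta$ is nondecreasing on $(0,k^*)$. On this interval, the right derivative of $\Psi_t$ is
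\begin{equation}\label{eq:der}
\Psi_t'(k)=D(k)\,[1-t-\eta(k)].
\end{equation}

Suppose $\eta$ is nondecreasing. Then \eqref{eq:der} is first positive, then zero, then negative, where the last two phases may be absent. By (a), all maximizers lie in $[0,k^*]$, so they form an interval. On $(0,k_t)$, \eqref{eq:der} is a product of positive nonincreasing functions. Hence $\Psi_t$ is concave on $[0,k_t]$.

Conversely, suppose every $\Psi_t$ is concave on $[0,k_t]$. Fix $0<u<w<k^*$, and let $\bar t=\sup\{t\in(0,1):k_t>w\}$, which is positive by (a). For $t<\bar t$, the function $\Psi_t$ is nondecreasing on $[0,w]$. So \eqref{eq:der} gives $\eta(u)\le1-\bar t$. If $\bar t=1$, then $\eta(u)=0\le\eta(w)$.

If $\bar t<1$, note that $\Psi_t\to\Psi_{\bar t}$ uniformly as $t\to\bar t$. Taking $t\uparrow\bar t$ shows that $\Psi_{\bar t}$ is nondecreasing on $[0,w]$. Taking $t\downarrow\bar t$, where $k_t\le w$, shows that its supremum over $[0,w]$ is its global supremum. So $w$ maximizes $\Psi_{\bar t}$, and \eqref{eq:der} gives $\eta(w)\ge1-\bar t\ge\eta(u)$.
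\end{proof}

The next lemma supplies the counterexamples. Let $F_\varepsilon$ put probability $\varepsilon>0$ on a captive and $1-\varepsilon$ on cost zero.

\begin{lemma}[\textbf{A Few Captives}]\label{lem:few}
Let $\ell\ge\rho_\theta$ be affine, and let $X$ be the compact set on which $\ell=\rho_\theta$. Suppose $x<y$ are points of $X$ with no point of $X$ between them. Fix $\mu_1\in(x,y)$ sufficiently close to $y$ (respectively, to $x$). Then for all small $\varepsilon$, in the market $(\theta,F_\varepsilon,\mu_1)$ we have $\mu_1\in T$, and every equilibrium algorithm is positive (respectively, negative) sorting. As $\varepsilon\to0$, every limit point of equilibrium values of $\mu_B$ lies in $X\cap[0,x]$ (respectively, $X\cap[y,1]$).
\end{lemma}

\begin{proof}
Here $v_A=\varepsilon+(1-\varepsilon)\rho_\theta$ and $v_B=(1-\varepsilon)\rho_\theta$. Let $\delta=\ell-\rho_\theta$, which is nonnegative and lower semicontinuous. An algorithm earns
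\[
(1-\varepsilon)[\ell(\mu_1)-\Delta]+\varepsilon\tau_A,\qquad\text{where }\Delta=\tau_A\delta(\mu_A)+\tau_B\delta(\mu_B).
\]
Let $\bar\tau$ be the value of $\tau_A$ under the posteriors $(y,x)$ in the first case and $(x,y)$ in the second. It tends to one as $\mu_1$ approaches the stated endpoint. So we can fix $\mu_1$ with $\bar\tau>(1-\mu_1)/(1-x)$ in the first case and $\bar\tau>\mu_1/y$ in the second.

This comparison algorithm has $\Delta=0$. Every equilibrium algorithm therefore satisfies $0\le(1-\varepsilon)\Delta\le\varepsilon(\tau_A-\bar\tau)$. Any limit point of equilibria as $\varepsilon\to0$ is thus a feasible algorithm with $\tau_A\ge\bar\tau$ and $\Delta=0$. It has $\mu_A\in X$. Since $\mu_1\notin X$, it also has $\tau_B>0$ and $\mu_B\in X$, and the two posteriors lie on opposite sides of $(x,y)$.

In the first case, $\mu_A\le x$ would give $\tau_A(1-x)\le1-\mu_1$, contradicting $\tau_A\ge\bar\tau$. In the second case, $\mu_A\ge y$ would give $\tau_Ay\le\mu_1$, again a contradiction. So every limit point has the stated form. By compactness, all equilibria for small $\varepsilon$ sort in the stated direction. In particular, $A$-always is not optimal.
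\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:reveal}]
Given $\theta$, let $\gamma$ be the maximum of $\rho_\theta(\mu)/\mu$ on $(0,1]$. By \eqref{eq:psi}, it is attained exactly where $k(\theta,\mu)$ maximizes $\Psi_\theta$. Define $m,\mu^\dagger\in(0,1)$ by $k(\theta,m)=k_\theta$ and $k(\theta,\mu^\dagger)=k^*$.

\textit{Step 1: under (H), $T\subset(0,m)$.} Let $m\le\mu<1$ and $0<t\le\theta$. Then $k(t,\mu)\le k(\theta,\mu)\le k_\theta\le k_t$. By Lemma \ref{lem:psi}, $\Psi_t$ is concave on $[0,k_t]$ and attains its global maximum at $k_t$. It therefore has a nondecreasing affine majorant on $[0,\infty)$ that touches it at $k(t,\mu)$. By \eqref{eq:psi}, $\rho_t$ has an affine majorant that touches it at $\mu$. So every algorithm at prior $\mu$ satisfies
\[
\tau_A\rho_t(\mu_A)+\tau_B\rho_t(\mu_B)\le\rho_t(\mu).
\]
This also holds for $t\le0$, where $\rho_t=1$. Set $t=\theta-C$, take expectations, and use $v_B\le v_A$. The result is $v^*(\mu)\le v_A(\mu)$.

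\textit{Step 2: (H) is sufficient.} Suppose positive sorting with line $\ell$ is optimal at $\mu_1\in T$ and has $\mu_B>0$. By Step 1, $0<\mu_B<\mu_1<m$. Lemma \ref{lem:line} gives $\ell(0)\ge0$ and $\ell(m)\ge v_A(m)\ge\rho_\theta(m)=\gamma m$. On the other hand,
\[
\ell(\mu_B)=v_B(\mu_B)\le\rho_\theta(\mu_B)\le\gamma\mu_B.
\]
The affine function $\ell(\mu)-\gamma\mu$ is nonnegative at $0$ and $m$ and nonpositive at a point between them. So it is identically zero, and $\rho_\theta(\mu_B)=\gamma\mu_B$. Thus both $\mu_B$ and $m$ maximize $\rho_\theta(\mu)/\mu$. The maximizers form an interval by Lemma \ref{lem:psi}(b), so $\mu_1$ is one of them. Then $v_A(\mu_1)\ge\rho_\theta(\mu_1)=\gamma\mu_1=v^*(\mu_1)$, contradicting $\mu_1\in T$.

\textit{Step 3: for any signal, every equilibrium algorithm at $\mu_1\in T$ has $\mu_B=0$ or $\mu_B\ge\mu^\dagger$.} Suppose $0<\mu_B<\mu^\dagger$, and let $\ell$ be the algorithm's line. We have $\ell\ge v_B\ge0$ and $\ell(\mu_1)>0$, so $\ell$ is positive on $(0,1)$. Hence $v_B(\mu_B)>0$, and $0<F(g(\mu_B))\le F(g(\mu^\dagger))$. Since $k(\theta,\mu_B)>k^*$, Lemma \ref{lem:psi}(a) and \eqref{eq:psi} give $\rho_\theta(\mu_B)/\mu_B<\rho_\theta(\mu^\dagger)/\mu^\dagger$. Therefore
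\[
\frac{\ell(\mu_B)}{\mu_B}=\frac{v_B(\mu_B)}{\mu_B}<\frac{v_B(\mu^\dagger)}{\mu^\dagger}\le\frac{\ell(\mu^\dagger)}{\mu^\dagger}.
\]
But $\ell(0)\ge0$ implies that $\ell(\mu)/\mu$ is nonincreasing, a contradiction.

Condition (M) is equivalent to $\mu^\dagger\ge\theta$, and negative sorting has $\mu_B>0$. So (M) is sufficient in part (ii).

\textit{Step 4: (H) is necessary.} If (H) fails, Lemma \ref{lem:psi}(b) gives a $\theta$ for which $\Psi_\theta$ is not concave on $[0,k_\theta]$. Its concave envelope on that interval strictly exceeds it at some interior point. Let $\lambda$ be a supporting line of the envelope at that point. Since $\Psi_\theta$ is upper semicontinuous, $\lambda$ touches $\Psi_\theta$ at two points $k'<k''$ in $[0,k_\theta]$ and is strictly above it between them.

Because $k_\theta$ is the smallest maximizer, $\lambda(k')=\Psi_\theta(k')<\Psi_\theta(k_\theta)\le\lambda(k_\theta)$. So $\lambda$ has positive slope and majorizes $\Psi_\theta$ on all of $[0,\infty)$. By \eqref{eq:psi}, it yields an affine $\ell\ge\rho_\theta$ with $\ell(0)>0$, whose contact set $X$ has a gap. Since $0\notin X$, Lemma \ref{lem:few} gives a market with captives in which every equilibrium algorithm is positive sorting with $\mu_B>0$.

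\textit{Step 5: (M) is necessary.} If $k^*>1$, use Lemma \ref{lem:psi}(a) to choose $\theta$ with $k_\theta>1$. All maximizers of $\Psi_\theta$ lie in $[k_\theta,k^*]$. So the contact set of $\ell(\mu)=\gamma\mu$ with $\rho_\theta$ consists of $0$ and a nonempty compact subset of $(0,\theta)$. Apply Lemma \ref{lem:few} with $x=0$ and $y$ the smallest positive contact point. This gives a market with cost distribution $F_\varepsilon$ in which every equilibrium algorithm is negative sorting with $\mu_B<\theta$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:welfare}]
A captive receives $\tau_A\mu_A+\tau_B\theta$ under an algorithm and $\mu_1$ in the benchmark. Her gain is $\tau_B(\theta-\mu_B)$. By Proposition \ref{prop:reveal}(ii), (M) is equivalent to (W$^-$).

If (M) fails, take the market in Step 5 above. The platform and the captives strictly gain. The other consumers have cost zero. They can inspect both products and ignore the display, so they do not lose.

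Under (H), positive sorting displays $B$ only in state 0. Let a consumer with cost $c>0$ follow her benchmark strategy when $A$ is prominent and buy $B$ at once otherwise. When $A$ is prominent, her realized payoff is the same as in the benchmark. When $B$ is prominent, she receives $\theta$ instead of at most $\max\{0,\theta-c\}$. Since $\tau_B>0$, she strictly gains. So (H) implies (W$^+$).

It remains to show that (W$^+$) fails if (M) holds and (H) fails. Step 4 gives a market with captives in which positive sorting has $\mu_B>0$. By Step 3 and (M), $\mu_B\ge\theta$. So captives do not gain.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:signals}]
(i) Here $D=1-r$ on $(0,1]$ and $D=0$ afterward. So $k^*=1$, and $D$ is constant on $(0,k^*]$.

(ii) Here $D(e^z)=1-\Phi(z/d+d/2)$, which is strictly log-concave. So (H) holds, and (M) holds if and only if $z+\log D(e^z)$ has nonpositive derivative at $0$. This says that $d$ is at most the standard normal hazard rate at $d/2$. The hazard rate is positive with slope in $(0,1)$, so the inequality holds exactly up to the unique root $\bar d$.

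(iii) Let $u=(1-p)/p<1$. Then $D=1$ on $(0,u]$, $D=1-p$ on $(u,1/u]$, and $D=0$ afterward. The candidate maxima of $kD(k)$ are $u$ at $k=u$ and $p$ at $k=1/u$. If $u\ge p$, which means $p\le(\sqrt5-1)/2$, then $k^*=u$ and both conditions hold. Otherwise $k^*=1/u>1$ and $D$ jumps inside $(0,k^*)$, so both fail.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:binary}]
\textit{Step 1: the market.} Let $\sigma(\mu)=p\mu+(1-p)(1-\mu)\le p$ be the probability of $R=1$. Let $x_1$ and $x_2$ be the beliefs from which $R=1$ and $R=0$, respectively, lead to the posterior $\theta-c$. Let $y_2$ be the belief from which $R=0$ leads to $\theta$, and let $y_1$ solve
\[
p\mu(1-\theta)-(1-p)(1-\mu)\theta=c.
\]
For small $c>0$ we have $x_1<y_1<x_2<y_2$ and $g(y_1)=c$. By \eqref{eq:v}, $v_A$ equals $0$, $\sigma$ and $1$ on $[0,x_1)$, $[x_1,x_2)$ and $[x_2,1]$. The function $v_B$ has the same form with $y_1,y_2$ in place of $x_1,x_2$.

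At $c=0$, we have $\sigma(y_1)/y_1=p/\theta$ and $1/x_2=1+(1-\theta)(1-p)/(\theta p)$. Since $p>(1-p)/p$, we can choose $\theta$ small and then $c>0$ small so that
\begin{equation}\label{eq:bin}
\sigma(y_1)/y_1>1/x_2.
\end{equation}

\textit{Step 2: the equilibrium.} Take $\mu_1\in(y_1,x_2)$. Consider an algorithm with $\mu_A<x_2$ or $\tau_A=0$. It earns at most $p$ if $\mu_B<y_2$. If $\mu_B\ge y_2$, then $\tau_B\le x_2/y_2$, and it earns at most $1-(1-p)(1-x_2/y_2)$. Both bounds are below one and do not depend on $\mu_1$.

An algorithm with $\mu_A\ge x_2$ and $\tau_A>0$ earns $1-\tau_B[1-v_B(\mu_B)]$. This is uniquely maximized by setting $\mu_A=x_2$ and choosing $\mu_B<\mu_1$ to minimize $[1-v_B(\mu_B)]/(x_2-\mu_B)$. The ratio is strictly increasing on $[0,y_1)$ and on $[y_1,x_2)$. By \eqref{eq:bin}, it is smaller at $y_1$ than at $0$. The resulting profit tends to one as $\mu_1\uparrow x_2$. So for $\mu_1$ close to $x_2$, the unique equilibrium algorithm is positive sorting with posteriors $(x_2,y_1)$.

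\textit{Step 3: welfare.} With $A$ prominent, the consumer's payoff is $u_A(\mu)=\E_\mu\max\{q,\theta-c\}$, which is affine on $[x_1,x_2]$. Her gain from transparency is therefore $\tau_B[u_B(y_1)-u_A(y_1)]$, where $u_B$ is her payoff with $B$ prominent. At $y_1$, she buys $A$ exactly when $R=1$, whichever product is prominent. She pays $c$ for sure if $B$ is prominent, and only after $R=0$ if $A$ is prominent. Her gain is $-\tau_B\,c\,\sigma(y_1)<0$.
\end{proof}

\subsection*{Proofs for Section \ref{sec:ext} (More Match Values)}

\begin{proof}[Proof of Proposition \ref{prop:many}]
Let $a(x)=\Pr(C\ge\theta-x)$, which is nondecreasing and equals one for $x\ge\theta$. When $B$ is prominent, the consumer continues with probability
\[
b=F\big(r\,\E[(\omega-\theta)^+\mid B]+(1-r)(m_B-\theta)^+\big).
\]
Profit is $rI+(1-r)K$, where $I$ and $K$ are the probabilities of a sale after a conclusive and an inconclusive signal:
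\[
I=\int\big[\pi(\omega)a(\omega)+(1-\pi(\omega))\,b\,\one\{\omega\ge\theta\}\big]\,dG,\qquad K=\tau_Aa(m_A)+\tau_B\,b\,\one\{m_B\ge\theta\}.
\]
Terms that refer to a product that is never displayed are zero. Profit is an upper semicontinuous function of finitely many integrals of $\pi$, and the set of algorithms is weak$^*$ compact in $L^\infty(G)$. So a maximizer exists.

We always have $I\le\int a\,dG$, which is its value under $A$-always. An algorithm that earns strictly more must therefore have $\tau_B>0$ and $K>a(\bar m)$. In particular $a(\bar m)<1$, so $\bar m<\theta$. If $m_B\ge\theta$, then $m_A<\bar m$ and a captive's gain is $\tau_B(\theta-m_B)$. This is case (ii).

Suppose instead that $m_B<\theta$. Then $K=\tau_Aa(m_A)>a(\bar m)$, so $m_A>\bar m>m_B$ and $a(m_A)>0$. Suppose $B$ is displayed with positive probability in states $\omega\ge\theta$, and switch all those displays to $A$. The term $I$ does not fall. The new value of $m_A$ is at least $\min\{m_A,\theta\}$, so $a(m_A)$ does not fall, while $\tau_A$ rises. Hence $K$ rises strictly, contradicting optimality. So $B$ is displayed only when $\omega<\theta$.

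The welfare claim follows as in the proof of Proposition \ref{prop:welfare}: a consumer who is shown $B$ receives $\theta$ instead of at most $\max\{\omega,\theta-c\}$. Finally, this algorithm makes no sale of $A$ when $B$ is prominent. Displaying $A$ on the top $\tau_A$ of the distribution $G$ weakly raises both $\int\pi a\,dG$ and $m_A$. So that cutoff rule is also optimal.
\end{proof}

\end{document}
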